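# Lipschitz extensions that preserve the Radon–Nikodým property, and a sharp chain rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kolář and Maleva proved a chain rule for pointwise Lipschitz maps between Banach spaces, with exceptional sets in a σ-ideal $\mathcal L_1$. They left open whether $\mathcal L_1$ equals the σ-ideal $\mathcal L$ of Rademacher's theorem. We prove that it does, in every separable Banach space. We then prove the chain rule with exceptional sets in $\mathcal L$, for an arbitrary intermediate space, and with a necessary directional condition in place of pointwise Lipschitzness. The main tool is an extension theorem: a Lipschitz map from a subset of a separable metric space into a space with the Radon–Nikodým property extends, with almost the same constant, to a map into a larger space with that property. Finally, we show that in $c_0$ the ideal $\mathcal L$ is strictly smaller than the geometric ideal of Preiss and Zajíček.

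## 1. Introduction

### Definitions

Banach spaces are real, and RNP means the Radon–Nikodým property. Let $g:G\subset X\to Y$, $x\in G$ and $u\in X$. Call sequences $0\ne t_n\to0$, $u_n\to u$ *admissible* if $x+t_nu_n\in G$ for all $n$.

- The Hadamard derivative $g'(x;u)$ *exists and equals* $v$ if admissible sequences exist and $(g(x+t_nu_n)-g(x))/t_n\to v$ along all of them.
- $g$ is *Hadamard differentiable* at $x$ if there is a bounded operator $A:X\to Y$ such that these quotients tend to $Au$, for every $u$ and all admissible sequences. For Lipschitz maps on all of $X$ this is Gâteaux differentiability.
- $g$ is *Lipschitz at* $x$ if $\|g(x')-g(x)\|=O(\|x'-x\|)$ as $x'\to x$ in $G$.
- $g$ has *bounded slopes at $x$ in the direction $u$* if, for some $k\in\mathbb N$, we have $\|g(x+tu')-g(x)\|\le kt$ whenever $0<t<1/k$, $\|u'-u\|<1/k$ and $x+tu'\in G$.

The last condition holds if $g$ is Lipschitz at $x$. It is also necessary for the existence of $g'(x;u)$.

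For separable $X$ we use three σ-ideals.

- $\mathcal P(X)$ is generated by the directionally porous sets. These are the sets $N$ such that for each $x\in N$ there is $v$ with $\limsup_{t\downarrow0}\operatorname{dist}(x+tv,N)/t>0$.
- $\mathcal L(X)$ is generated by the sets of Gâteaux non-differentiability of Lipschitz maps from all of $X$ into spaces with the RNP [PZ].
- $\mathcal L_1(X)$ is generated by the sets of Hadamard non-differentiability of Lipschitz maps from subsets of $X$ into spaces with the RNP [KM].

Clearly $\mathcal L\subset\mathcal L_1$, and distance functions show that $\mathcal P\subset\mathcal L$.

Let $\mathcal E$ be one of these ideals. Following [KM], call $D\subset X\times X$ *linearly $\mathcal E$-dominating* if both of the following hold.

- Every section $D_x=\{u:(x,u)\in D\}$ is a closed linear subspace.
- For every separable Banach space $W$ and every Lipschitz *test map* $\gamma:G\subset W\to X$ there is $N\in\mathcal E(W)$ such that $(\gamma(w),\gamma'(w;e))\in D$ whenever $w\in G\setminus N$ and $\gamma'(w;e)$ exists.

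Domination in $H\times X$ is defined in the same way, using only $x\in H$ and $w\in\gamma^{-1}(H)$. Countable intersections of linearly dominating sets are linearly dominating. Testing with the identity shows that $D_x=X$ for all $x$ outside a set in $\mathcal E(X)$.

### Previous results

For maps $h:E_X\subset X\to Y$ and $f:E_Y\subset Y\to Z$, consider the formula
$$(f\circ h)'(x;u)=f'\bigl(h(x);h'(x;u)\bigr).\tag{CR}$$

Ambrosio and Dal Maso [AD] proved an almost everywhere chain rule in finite dimensions. Maleva and Preiss [MP] proved (CR) on a linearly $\mathcal L$-dominating set when $f$, $h$ and the test maps are Lipschitz and everywhere defined, the spaces are separable, and $Y,Z$ have the RNP.

The best result I know for general maps is due to Kolář and Maleva [KM, Theorem 2.10]. Let $X,Y$ be separable, let $Y,Z$ have the RNP, and put
$$H_0=\{x: h\text{ is Lipschitz at }x\text{ and }f\text{ is Lipschitz at }h(x)\}.$$
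Then (CR) holds on a relatively Borel set $D$ that is linearly $\mathcal L_1$-dominating in $H_0\times X$, and the derivative is linear and continuous on each $D_x$. Their iterated version does not require $Y$ to be separable.

This theorem uses an ideal that is a priori larger than that of [MP]. Whether $\mathcal L_1=\mathcal L$ is stated as an open question in [KM, Section 4], which points to a similar question of Bongiorno [B2]. The earlier Stepanov theorems for general RNP-valued maps [B1, D, Z, P] use geometrically defined null sets rather than $\mathcal L$.

### New results

**Theorem A (chain rule).** *Let $X$ be a separable Banach space and $Y,Z$ arbitrary Banach spaces. Let $h:E_X\subset X\to Y$ and $f:E_Y\subset Y\to Z$ be arbitrary maps. Let $\Sigma$ be the set of $(x,u)\in h^{-1}(E_Y)\times X$ such that $h'(x;u)$ exists and $f$ has bounded slopes at $h(x)$ in the direction $h'(x;u)$.*

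1. *If $Z$ has the RNP, there is a Borel, linearly $\mathcal L$-dominating set $D\subset X\times X$ such that both sides of (CR) exist and are equal for every $(x,u)\in D\cap\Sigma$. For each such $x$, the map $(f\circ h)'(x;\cdot)$ is defined, linear and continuous on all of $D_x$.*
2. *If $Y$ also has the RNP, $D$ can be chosen so that, in addition, $h'(x;u)$ exists whenever $(x,u)\in D$ and $h$ has bounded slopes at $x$ in the direction $u$. In particular, (CR) holds for all $x\in H_0$ and $u\in D_x$.*
3. *For arbitrary $Y$ and $Z$ there is a Borel, linearly $\mathcal P$-dominating set $T\subset X\times X$ such that (CR) holds at every $(x,u)\in T\cap\Sigma$ at which its left side exists.*

This contains the theorem of [KM], with $\mathcal L$ in place of $\mathcal L_1$. It is sharp in two respects. First, the right side of (CR) does not exist outside $\Sigma$. Second, no smaller ideal can replace $\mathcal L$: take $h$ Lipschitz on $X$ with values in a space with the RNP, take $f=\mathrm{id}$, and test with the identity.

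The improvement in the ideal comes from the answer to the question of Kolář and Maleva.

**Theorem B.** *$\mathcal L_1(X)=\mathcal L(X)$ for every separable Banach space $X$.*

The obstacle to Theorem B is that vector-valued Lipschitz maps need not extend, while the usual extension into $\ell_\infty$ loses the RNP. The next theorem removes this obstacle. It is a nonlinear counterpart of the theorem of Bourgain and Pisier [BP] that every separable Banach space $Y$ embeds in an $\mathscr L_\infty$-space $Z$ such that $Z/Y$ has the RNP and the Schur property.

**Theorem C (extension).** *Let $M$ be a separable metric space, $\emptyset\ne G\subset M$, $Y$ a Banach space, $g:G\to Y$ Lipschitz and $\varepsilon>0$. There are a Banach space $Z$ containing $Y$ isometrically and an extension $F:M\to Z$ of $g$ such that*
$$\operatorname{Lip}F\le(1+\varepsilon)\operatorname{Lip}g$$
*and $Z/Y$ is separable and has the RNP and the Schur property. If $Y$ has the RNP, so does $Z$. The statement fails for $\varepsilon=0$.*

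One might try to prove Theorem B by identifying both ideals with the class $\tilde{\mathcal A}$ of Preiss and Zajíček [PZ], recalled in Section 5. Indeed, every set in $\mathcal L$ is contained in a set from $\tilde{\mathcal A}$ [PZ, Theorem 12]. Our last theorem shows that this identification is false. I know of no earlier example.

**Theorem D.** *There is a $G_\delta$ set $E\in\tilde{\mathcal A}(c_0)$ such that every Lipschitz map from $c_0$ into a space with the RNP is Gâteaux differentiable at some point of $E$. Hence $E\notin\mathcal L(c_0)$.*

Theorem A with $h=\mathrm{id}$ is a Stepanov theorem with exceptional sets in $\mathcal L$. By Theorem D, this ideal can be strictly smaller than the one in the Stepanov theorems of Duda [D] and Zajíček [Z].

We use the following standard facts [BL, Chapters 5–6; DU]. The RNP is equivalent to the $L_1$-convergence of all uniformly bounded martingales. It is also equivalent to the almost everywhere differentiability of all Lipschitz curves. It passes to closed subspaces and to countable $\ell_1$-sums. A Lipschitz map from a separable Banach space into a space with the RNP is Gâteaux differentiable on a dense set.

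## 2. Proof of the extension theorem

We may assume that $G$ is closed, $G\neq M$, $\operatorname{Lip}g=1$, $\varepsilon\le1$, and $g(o)=0$ for some $o\in G$. It suffices to obtain the constant $1+2\varepsilon$.

Put $\Omega=M\setminus G$ and $\rho=\operatorname{dist}(\cdot,G)$, and fix a dense sequence $(x_i)$ in $\Omega$. For $x\in\Omega$ and $0<\delta<1$ define
$$r_n(x)=\min\Bigl\{1,\ \min_{i\le n}\frac{d(x,x_i)}{\rho(x)}\Bigr\},\qquad A_n(\delta)=\{x\in\Omega:r_n(x)\le\delta\}.$$
Then $r_n\downarrow0$ pointwise, so the sets $A_n(\delta)$ increase to $\Omega$.

### An extension with finite-dimensional pieces

Embed $Y$ isometrically in some $\ell_\infty(I)$.

**Lemma 2.1.** *There is a $(1+\varepsilon)$-Lipschitz extension $F_0:M\to\ell_\infty(I)$ of $g$ such that $F_0(A_n(\varepsilon/4))$ spans a finite-dimensional space for every $n$.*

*Proof.* Write $\delta=\varepsilon/4$, $A_n=A_n(\delta)$ and $L=1+\varepsilon$. Let $\mathcal B$ be the set of 1-Lipschitz functions $M\to\mathbb R$ vanishing at $o$. Their restrictions to $\{x_1,\dots,x_n\}$ form a bounded subset of $\mathbb R^n$. So there is a finite set $\mathcal B_n\subset\mathcal B$ such that every $\phi\in\mathcal B$ has an approximant $s_n\in\mathcal B_n$ with
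$$|s_n(x_i)-\phi(x_i)|\le\delta\rho(x_i)\qquad(i\le n).$$
For $x\in A_n$ choose $i\le n$ with $d(x,x_i)\le\delta\rho(x)$. Then $\rho(x_i)\le2\rho(x)$, and therefore
$$|s_n(x)-\phi(x)|\le2d(x,x_i)+\delta\rho(x_i)\le\varepsilon\rho(x).\tag{2.1}$$

Fix $\phi$ and its approximants. We construct $L$-Lipschitz functions $\phi_n:A_n\to\mathbb R$, each extending the previous one, with $|\phi_n-\phi|\le\varepsilon\rho$. Start with $\phi_1=s_1|_{A_1}$. Given $\phi_n$, put
$$\phi_n^-(x)=\sup_{a\in A_n}\bigl(\phi_n(a)-Ld(x,a)\bigr),\qquad \phi_n^+(x)=\inf_{a\in A_n}\bigl(\phi_n(a)+Ld(x,a)\bigr).$$
Both are $L$-Lipschitz extensions of $\phi_n$. Since $\phi\pm\varepsilon\rho$ are $L$-Lipschitz, we have $\phi_n^-\le\phi+\varepsilon\rho$ and $\phi_n^+\ge\phi-\varepsilon\rho$ on $M$. Together with (2.1), this shows that
$$\phi_{n+1}=\max\bigl\{\phi_n^-,\min\{s_{n+1},\phi_n^+\}\bigr\}\big|_{A_{n+1}}$$
has the required properties.

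Let $\tilde\phi=\phi_n$ on $A_n$ and $\tilde\phi=\phi$ on $G$. For $x\in\Omega$ and $a\in G$ we have $|\tilde\phi(x)-\tilde\phi(a)|\le d(x,a)+\varepsilon\rho(x)\le Ld(x,a)$. So $\tilde\phi$ is $L$-Lipschitz on $M$. The restriction $\tilde\phi|_{A_n}$ is determined by $(s_1,\dots,s_n)$. Hence only finitely many such restrictions occur as $\phi$ ranges over $\mathcal B$.

By McShane's theorem, each coordinate of $g$ extends to some $\phi^\iota\in\mathcal B$, $\iota\in I$. Put $F_0=(\widetilde{\phi^\iota})_{\iota\in I}$. For each $n$ there is a finite partition of $I$ such that every vector in $F_0(A_n)$ is constant on its cells. ∎

### A factorization

Call a map $f$ from $M$ into a Banach space *tame* if it is Lipschitz, vanishes on $G$, and there is $\delta\in(0,1)$ such that $f(A_n(\delta))$ spans a finite-dimensional space for every $n$. The use of disjointly supported cut-offs in the next lemma is modelled on arguments for Lipschitz-free spaces in [K] and [AGPP].

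**Lemma 2.2.** *Every tame $f:M\to B$ factors as $f=S\circ\hat f$, where $\hat f:M\to\hat B$ is tame and $S:\hat B\to B$ is a bounded operator with these properties:*

(i) *$S$ maps uniformly bounded martingales to $L_1$-convergent martingales;*

(ii) *$S$ maps weakly null sequences to norm null sequences.*

*Proof.* Let $\delta$ witness that $f$ is tame. Choose $(4/\delta)$-Lipschitz functions $\alpha,\beta:[0,1]\to[0,1]$ such that

- $\alpha=0$ on $[0,\delta/2]$ and $\alpha=1$ on $[\delta,1]$;
- $\beta=1$ on $[0,\delta/4]$ and $\beta=0$ on $[\delta/2,1]$.

For $m<n$ define maps that vanish on $G$ and are given on $\Omega$ by
$$f_m=(1-\alpha(r_m))f,\qquad f_{m,n}=\alpha(r_m)\beta(r_n)f.$$

These maps have a common Lipschitz constant. Indeed, $\rho r_n$ is 1-Lipschitz on $\Omega$, so for $x,y\in\Omega$,
$$\rho(y)|r_n(x)-r_n(y)|\le|\rho(y)-\rho(x)|\,r_n(x)+|(\rho r_n)(x)-(\rho r_n)(y)|\le2d(x,y).$$
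Each multiplier $\chi$ above therefore satisfies $\rho(y)|\chi(x)-\chi(y)|\le(16/\delta)d(x,y)$. Since $\|f(y)\|\le\rho(y)\operatorname{Lip}f$, the map $\chi f$ is $C$-Lipschitz on $\Omega$ with $C=(1+16/\delta)\operatorname{Lip}f$. The same bound is immediate when one of the two points lies in $G$.

We also have the following three facts.

(a) Each $f_m$ vanishes off $A_m(\delta)$, so its range spans a finite-dimensional space.

(b) For fixed $x$, $f_m(x)=f(x)$ for large $m$. For fixed $x$ and $m$, $f_{m,n}(x)=f(x)-f_m(x)$ for large $n$.

(c) If $m_1<m_2<\cdots$, then at each point at most one of the maps $f_{m_l,m_{l+1}}$ is nonzero. This is because $f_{m,n}(x)\neq0$ implies $r_n(x)<\delta/2<r_m(x)$.

For a finitely supported signed measure $\mu$ on $M$, write $\mu(f)=\int f\,d\mu$ and put
$$p(\mu)=\sup_m\|\mu(f_m)\|+\sup_{m_1<m_2<\cdots}\ \sum_l\|\mu(f_{m_l,m_{l+1}})\|.$$
Write $[x]$ for the unit mass at $x$. By (c), $p([x]-[y])\le3Cd(x,y)$, and $p([x])=0$ for $x\in G$. So $p$ is a finite seminorm. Let $\hat B$ be the completion of the quotient by its kernel, and let $\hat f(x)$ be the class of $[x]$. Then $\hat f$ is Lipschitz and vanishes on $G$.

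On $A_k(\delta/4)$ we have $f_m=f_k$ and $f_{m,n}=0$ for $m\ge k$, and $f_{m,n}=f_{m,k}$ for $m<k\le n$. So our maps have only finitely many distinct restrictions to this set, all with values in $\operatorname{span}f(A_k(\delta))$. Hence $\ker p$ has finite codimension among the measures supported in $A_k(\delta/4)$. Thus $\hat f$ is tame.

By (b) and the definition of $p$, the maps $\mu\mapsto\mu(f)$, $\mu(f_m)$, $\mu(f_{m,n})$ induce operators $S,S_m,S_{m,n}:\hat B\to B$ of norm at most 1. Clearly $S\hat f=f$. By (a), $S_m$ has finite rank. By (b) and density, for all $b\in\hat B$ and $m_1<m_2<\cdots$,
$$\lim_nS_{m,n}b=(S-S_m)b,\qquad\sum_l\|S_{m_l,m_{l+1}}b\|\le\|b\|.\tag{2.2}$$

To prove (i), let $(\xi_j)$ be a martingale in the unit ball of $\hat B$, and let $\eta>0$. We claim that $\sup_j\mathbb E\|(S-S_m)\xi_j\|\le\eta$ for some $m$. Otherwise, (2.2) and dominated convergence let us choose $m_1<m_2<\cdots$ and $j_1,j_2,\dots$ with $\mathbb E\|S_{m_l,m_{l+1}}\xi_{j_l}\|>\eta$. By the conditional Jensen inequality, this persists when $j_l$ is increased. For $j\ge\max(j_1,\dots,j_k)$ we get
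$$k\eta<\sum_{l\le k}\mathbb E\|S_{m_l,m_{l+1}}\xi_j\|\le\mathbb E\|\xi_j\|\le1,$$
which is false for large $k$. This proves the claim. Each $(S_m\xi_j)_j$ is a bounded finite-dimensional martingale and so converges in $L_1$. Hence $(S\xi_j)$ is Cauchy in $L_1$.

To prove (ii), suppose that $b_i\to0$ weakly and $\|Sb_i\|>2\eta>0$ for all $i$. For each $m$ we have $\|S_mb_i\|\to0$. So we can choose increasing sequences $(m_l)$, $(i_l)$ and norm-one functionals $b_l^*$ with $b_l^*(S_{m_l,m_{l+1}}b_{i_l})>\eta$. By (2.2), $b\mapsto(b_l^*(S_{m_l,m_{l+1}}b))_l$ is a bounded operator into $\ell_1$. This contradicts the Schur property of $\ell_1$. ∎

### Proof of Theorem C

Let $\pi:\ell_\infty(I)\to B_0:=\ell_\infty(I)/Y$ be the quotient map. By Lemma 2.1, $g_0=\pi F_0$ is tame. Repeated use of Lemma 2.2 gives tame maps $g_k:M\to B_k$ and operators $U_k:B_{k+1}\to B_k$ satisfying (i) and (ii), with $g_k=U_kg_{k+1}$. Choose $w_k>0$ with $\sum_kw_k\operatorname{Lip}g_k\le\varepsilon$. Define the Banach space
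$$V=\Bigl\{b=(b_k)_{k\ge0}:\ b_k\in B_k,\ \ b_k=U_kb_{k+1},\ \ \|b\|:=\sum_kw_k\|b_k\|<\infty\Bigr\}.$$

*$V$ has the RNP.* Let $\xi_j=(\xi_j^k)_k$ be a uniformly bounded martingale in $V$. Each coordinate $\xi_j^k=U_k\xi_j^{k+1}$ converges in $L_1$, by (i). Since $\mathbb E\|\xi_j^k\|$ is nondecreasing in $j$,
$$\sum_kw_k\sup_j\mathbb E\|\xi_j^k\|=\sup_j\mathbb E\|\xi_j\|<\infty.$$
So the tails in $k$ are small in $L_1$, uniformly in $j$. Hence $(\xi_j)$ is Cauchy in $L_1$.

*$V$ has the Schur property.* By (ii), every coordinate of a weakly null sequence in $V$ tends to zero in norm. If the sequence were not norm null, a gliding hump argument in the $\ell_1$-sum would give a subsequence equivalent to the unit vector basis of $\ell_1$. Such a subsequence is not weakly null.

Now put
$$Z_1=\{(c,b)\in\ell_\infty(I)\oplus_1V:\ \pi c=b_0\},\qquad F(x)=\bigl(F_0(x),(g_k(x))_k\bigr).$$
The projection $q:Z_1\to V$ is onto. Its kernel is $Y\times\{0\}$, which we identify with $Y$. The map $F:M\to Z_1$ extends $g$ and is $(1+2\varepsilon)$-Lipschitz. Let $Z$ be the closed span of $Y\cup F(M)$. Then $Z/Y$ is separable and isomorphic to a closed subspace of $V$.

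Suppose that $Y$ has the RNP. We recall the standard three-space argument. Let $(\xi_j,\mathcal F_j)$ be a uniformly bounded martingale in $Z_1$. Then $q\xi_j$ converges in $L_1$. By the Bartle–Graves theorem, its limit is $q\xi$ for a bounded, strongly measurable $\xi$. The martingale $\mathbb E(\xi|\mathcal F_j)$ converges in $L_1$. So does $\xi_j-\mathbb E(\xi|\mathcal F_j)$, which is a bounded martingale in $Y$. Hence $Z_1$, and with it $Z$, has the RNP.

*Failure for $\varepsilon=0$.* Let $M=c_0\oplus_1\ell_1$, let $(z_i)$ be dense in the unit ball of $c_0$, and let $G$ consist of the points $p_i=(z_i,e_i)$. The set $G$ is bounded and uniformly discrete. So it has an isometric embedding $g$ into a space isomorphic to $\ell_1$, namely its Lipschitz-free space. Any 1-Lipschitz extension $F$ of $g$ satisfies
$$2+\|z_i-z_j\|=\|F(p_i)-F(p_j)\|\le2+\|F(z_i,0)-F(z_j,0)\|\qquad(i\ne j).$$
Hence $F$ is isometric on the ball of $c_0$. If the target had the RNP, a Gâteaux derivative of $F|_{c_0}$ would embed $c_0$ in it linearly and isometrically. This is impossible, because $c_0$ fails the RNP. ∎

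## 3. Proof of Theorem B

Let $g:G\subset X\to Y$ be Lipschitz, where $Y$ has the RNP. Let $F:X\to Z$ be given by Theorem C. Outside a set in $\mathcal L(X)$, both $F$ and $\operatorname{dist}(\cdot,G)$ are Gâteaux differentiable. Let $x\in G$ be such a point.

The distance function has a minimum at $x$, so its derivative there is zero. Thus for each $u\in X$ there are points $x_t\in G$ with $x_t=x+tu+o(t)$. It follows that
$$F'(x)u=\lim_{t\to0}\frac{g(x_t)-g(x)}t\in Y.$$
So $F'(x)$ maps $X$ into $Y$ and is a Hadamard derivative of $g$ at $x$. Hence $\mathcal L_1(X)\subset\mathcal L(X)$. ∎

## 4. Proof of the chain rule

The porosity argument in Lemma 4.1 adapts an idea of [PZ] and [MP]. Applying it to graphs gives a short proof that does not use the derivative assignments of [KM].

### Tangent fields

For a subset $S$ of a separable Banach space $X$, put
$$\sigma_S(x;v)=\limsup_{t\downarrow0}\frac{\operatorname{dist}(x+tv,S)}t,$$
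$$T_S(x)=\{u\in X:\sigma_S(x;v+u)=\sigma_S(x;v)\text{ for all }v\in X\}.$$

If $x\notin\overline S$, then $\sigma_S(x;\cdot)\equiv\infty$ and $T_S(x)=X$. If $x\in\overline S$, then $\sigma_S(x;\cdot)$ is 1-Lipschitz, positively homogeneous and zero at $0$. In that case $T_S(x)$ is a closed subgroup invariant under positive dilations, so it is a closed linear subspace. Also $\sigma_S(x;\pm u)=0$ for $u\in T_S(x)$. This gives:
$$\text{if }x\in S\text{ and }u\in T_S(x),\text{ there are }x_t\in S\text{ with }x_t=x+tu+o(t)\text{ as }t\to0.\tag{4.1}$$
Here $t$ takes both signs.

The *tangent field* of a countable family $\mathcal S$ of subsets of $X$ is
$$\{(x,u):u\in T_S(x)\text{ for all }S\in\mathcal S\}.$$
The sets in $\mathcal S$ need not be measurable.

**Lemma 4.1.** *Every tangent field is Borel and linearly $\mathcal P$-dominating.*

*Proof.* It suffices to treat one set $S$. Fix a countable dense set $X_*\subset X$. The function $\sigma_S$ is Borel, and in the definition of $T_S$ it is enough to use $v\in X_*$. So the field is Borel.

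Let $\gamma:G\subset W\to X$ be a test map. For $v\in X_*$ and positive rationals $c,\tau$, let
$$G(v,c,\tau)=\{w\in G:\operatorname{dist}(\gamma(w)+tv,S)\le ct\text{ for }0<t<\tau\}.$$
The points $w$ of this set with $\sigma_{G(v,c,\tau)}(w;\cdot)\not\equiv0$ form a directionally porous set. Let $N\in\mathcal P(W)$ be the union of these countably many porous sets.

Suppose that $w\in G\setminus N$ and that $u=\gamma'(w;e)$ exists. Put $x=\gamma(w)$. We may assume $x\in\overline S$. Fix $v\in X_*$ and a rational $c>\sigma_S(x;v)$. Then $w\in G(v,c,\tau)$ for some $\tau$. Since $w\notin N$, this set contains points $w_t=w+te+o(t)$. As $\gamma(w_{\pm t})=x\pm tu+o(t)$, we get
$$\operatorname{dist}(x+t(v\pm u),S)\le ct+o(t)\qquad(t\downarrow0).$$
Thus $\sigma_S(x;v\pm u)\le\sigma_S(x;v)$ for $v\in X_*$, and by continuity for all $v$. Applying this with $v+u$ in place of $v$ gives equality. So $u\in T_S(x)$. ∎

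**Lemma 4.2.** *Let $\Psi:X\to R$ be Lipschitz, where $X,R$ are separable and $R$ has the RNP. Let $\Gamma\subset X\oplus_1R$ be its graph, and put*
$$D_\Psi=\{(x,u):(u,z)\in T_\Gamma(x,\Psi(x))\text{ for some }z\in R\}.$$
*Then $D_\Psi$ is Borel and linearly $\mathcal L$-dominating. On each section $(D_\Psi)_x$, the derivative $\Psi'(x;\cdot)$ exists and is a bounded linear map with graph $T_\Gamma(x,\Psi(x))$.*

*Proof.* If $(u,z)\in T_\Gamma(x,\Psi(x))$, then (4.1) and the Lipschitz condition give $z=\Psi'(x;u)$. In particular, $\|z\|\le\|u\|\operatorname{Lip}\Psi$. So this closed subspace is the graph of a bounded operator with closed domain.

A pair $(x,u)$ lies in $D_\Psi$ exactly when $z=\lim_nn(\Psi(x+u/n)-\Psi(x))$ exists and $(u,z)\in T_\Gamma(x,\Psi(x))$. Hence $D_\Psi$ is Borel.

Let $\gamma:G\subset W\to X$ be a test map. By Theorem B, $\Psi\circ\gamma$ is Hadamard differentiable outside a set in $\mathcal L(W)$. At such a point, $(\gamma,\Psi\circ\gamma)$ has a derivative in every direction in which $\gamma$ does. Now apply Lemma 4.1 to $\Gamma$ and the test map $(\gamma,\Psi\circ\gamma)$. ∎

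### Arbitrary maps

For any map $f:E\subset Y\to Z$ between Banach spaces, we use the usual decomposition [B1, D, MZ]:
$$L_k(f)=\{y\in E:\ \|f(y)\|\le k,\ \ \|f(y')-f(y)\|\le k\|y'-y\|\text{ for }y'\in E\cap B(y,1/k)\}.$$
The restriction of $f$ to $L_k(f)$ is $2k^2$-Lipschitz. The union of these sets is the set of points at which $f$ is Lipschitz. If $y,y_t\in L_k(f)$, then
$$y_t=y+tv+o(t)\ \text{ and }\ f(y_t)=f(y)+tz+o(t)\quad\Longrightarrow\quad f'(y;v)=z.\tag{4.2}$$
Indeed, the points $y_t$ supply admissible sequences. Along any admissible sequences, $\|f(y+t_nv_n)-f(y_{t_n})\|\le k\|y+t_nv_n-y_{t_n}\|=o(t_n)$ for large $n$.

The next lemma is a directional form of [Z, Proposition 3.1].

**Lemma 4.3.** *Let $f:E\subset Y\to Z$ be any map and $Y_0\subset Y$ a separable subspace. There is a countable family $\mathcal C(f,Y_0)$ of subsets of $E$ with the following property. Suppose that $f$ has bounded slopes at $y$ in a direction $v\in Y_0$. Suppose also that every member of the family containing $y$ contains points $y_t=y+tv+o(t)$, $t\to0$. Then $f$ is Lipschitz at $y$.*

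*Proof.* Let $a$ range over a countable dense subset of $Y_0$, and let $k\in\mathbb N$. Define $C(a,k)$ as the set of $p\in E$ such that $\|f(p+tv')-f(p)\|\le kt$ whenever $0<t<1/k$, $\|v'-a\|<2/k$ and $p+tv'\in E$. These sets form the family.

By the bounded slopes condition, $y\in C(a,k)$ for some $a,k$ with $\|a-v\|<1/k$. Take $y_t\in C(a,k)$ as in the hypothesis. For $y'\in E\setminus\{y\}$, put $t=2k\|y'-y\|$. If $y'$ is close enough to $y$, then $t<1/k$, and both $(y-y_{-t})/t$ and $(y'-y_{-t})/t$ lie in $B(a,2/k)$. Comparing $f(y)$ and $f(y')$ with $f(y_{-t})$ gives
$$\|f(y')-f(y)\|\le2kt=4k^2\|y'-y\|.\qquad∎$$

For a map $g$ defined on a subset of the separable space $X$, let $T^g$ be the tangent field of $\mathcal C(g,X)\cup\{L_k(g):k\ge1\}$. By (4.1) and Lemma 4.3,
$$(x,u)\in T^g\text{ and }g\text{ has bounded slopes at }x\text{ in the direction }u\quad\Longrightarrow\quad x\in\bigcup_kL_k(g).\tag{4.3}$$

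**Lemma 4.4.** *Let $g$ be any map from a subset of the separable space $X$ into a space with the RNP. There is a Borel, linearly $\mathcal L$-dominating set $D^g\subset X\times X$ with the following property. If $g$ has bounded slopes at $x$ in some direction belonging to $D^g_x$, then $g'(x;\cdot)$ is defined, linear and continuous on $D^g_x$.*

*Proof.* For each nonempty $L_k(g)$, use Theorem C to extend $g|_{L_k(g)}$ to a Lipschitz map $\Psi_k$ from $X$ into a space with the RNP. Take the closed span of its range as its target, which is then separable. Put $D^g=T^g\cap\bigcap_kD_{\Psi_k}$. By Lemmas 4.1 and 4.2, this set is Borel and linearly $\mathcal L$-dominating.

If $x$ is as in the statement, then $x\in L_k(g)$ for some $k$, by (4.3). For any $u\in D^g_x$, (4.1) gives $x_t\in L_k(g)$ with $x_t=x+tu+o(t)$. Then
$$g(x_t)=\Psi_k(x_t)=g(x)+t\Psi_k'(x;u)+o(t).$$
So $\Psi_k'(x;u)$ lies in the target of $g$, and it equals $g'(x;u)$ by (4.2). Linearity and continuity follow from Lemma 4.2. ∎

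### Proof of Theorem A

*Part 3.* Let $Y_0$ be the closed span of $\bigcup_kh(L_k(h))$, which is separable. Put
$$\mathcal C=\mathcal C(f,Y_0)\cup\{L_k(f):k\ge1\}.$$
Let $T$ be the intersection of $T^h$ with the tangent field of $\{h^{-1}(C):C\in\mathcal C\}$. By Lemma 4.1, $T$ is Borel and linearly $\mathcal P$-dominating.

Let $(x,u)\in T\cap\Sigma$, $y=h(x)$ and $v=h'(x;u)$. By (4.3), $x$ lies in some $L_k(h)$, and then (4.1) shows that $v\in Y_0$. For each $C\in\mathcal C$ containing $y$, (4.1) gives $x_t\in h^{-1}(C)$ with $x_t=x+tu+o(t)$. Hence
$$y_t:=h(x_t)=y+tv+o(t),\qquad y_t\in C.$$
By Lemma 4.3, $f$ is Lipschitz at $y$. So we may take $C=L_k(f)$ for a suitable $k$. If $z=(f\circ h)'(x;u)$ exists, then $f(y_t)=f(y)+tz+o(t)$, and (4.2) gives $f'(y;v)=z$.

*Part 1.* Take $D=T\cap D^{f\circ h}$. If $(x,u)\in\Sigma$, then $f\circ h$ has bounded slopes at $x$ in the direction $u$. This is because $(h(x+tu')-h(x))/t\to h'(x;u)$ as $t\downarrow0$ and $u'\to u$ with $x+tu'\in E_X$. The assertion now follows from Lemma 4.4 and part 3.

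*Part 2.* Take $D=T\cap D^{f\circ h}\cap D^h$ and apply Lemma 4.4 to $h$. ∎

## 5. Proof of Theorem D

We recall the definition from [PZ]. A Borel set $B$ belongs to $\tilde{\mathcal A}(v,\varepsilon)$ if $\varphi^{-1}(B)$ is Lebesgue null for every $\varphi:\mathbb R\to X$ such that $s\mapsto\varphi(s)-sv$ is $\varepsilon$-Lipschitz. It belongs to $\tilde{\mathcal A}$ if, for every sequence of nonzero vectors $v_n$ with dense span, it is a countable union of sets from the classes $\tilde{\mathcal A}(v_n,\varepsilon)$, $n\in\mathbb N$, $\varepsilon>0$.

Index the coordinates of $c_0$ by $n\ge0$. Choose open sets $U_n\supset\mathbb Q$ in $\mathbb R$ of measure at most $2^{-n}$. Define the $G_\delta$ set
$$E=\{x\in c_0:\ x_0+x_n\in U_n\text{ for infinitely many }n\ge1\}.$$

Suppose that $v_0\ne0$ and that $\varphi(s)-sv$ is $|v_0|/8$-Lipschitz. For large $n$, the function $\varphi_0+\varphi_n$ has an inverse that is $2/|v_0|$-Lipschitz. The Borel–Cantelli lemma then gives $E\in\tilde{\mathcal A}(v,|v_0|/8)$. Every sequence with dense span contains such a vector $v$, so $E\in\tilde{\mathcal A}$.

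Now let $F:c_0\to Z$ be Lipschitz, where $Z$ has the RNP. We may assume that $F$ is 1-Lipschitz and $Z$ is separable. We construct a surface that lies in $E$ for a set of parameters of measure at least $1/2$, and along which $F$ is almost everywhere differentiable. The use of Baire category in spaces of surfaces follows Lindenstrauss and Preiss [LP].

Let $X_0=\{x\in c_0:x_0=0\}$, and let $P_N$ be the projection onto the coordinates $0,\dots,N$. Let $Q=[0,1]^{\{0,1,\dots\}}$, with product measure $\lambda$. Let $Q_k=[0,1]^{\{0,\dots,k\}}$, with the maximum metric. Functions on $Q_k$ are also regarded as functions on the larger cubes. Write $\mathbf e=(1,0,0,\dots)$ for the first parameter direction.

### Construction of the surface

Start with $N_0=0$, $\delta_0=\rho_0=1$ and $\psi^0=0$. At step $k\ge1$, put
$$\delta_k=\rho_{k-1},\qquad\ell_k(t)=\sum_{i=0}^k\delta_it_ie_i,$$
$$\kappa_k=2^{-2k-1}\delta_k,\qquad\theta_k=2^{-k-2}\kappa_k,\qquad\beta_k=\theta_k(\theta_k/6)^k.$$
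Define $a_n^k=2^{-j}$ if $N_{j-1}<n\le N_j$ with $1\le j<k$, and $a_n^k=2^{-k}$ if $n>N_{k-1}$.

Let $\mathcal K_k$ be the set of maps $\psi:Q_k\to X_0$ whose $n$-th coordinate, for every $n\ge1$, is
$$(1+a_n^k)\text{-Lipschitz in }t_0\quad\text{and}\quad(2^{-i}\delta_ia_n^k)\text{-Lipschitz in }t_i\quad(1\le i\le k).\tag{5.1}$$
This set is complete in the uniform metric. For $\psi\in\mathcal K_k$, the map $\ell_k+\psi$ is 3-Lipschitz. Define
$$\Theta_k:\mathcal K_k\to L_1(Q_k;Z),\qquad\Theta_k\psi=\partial_0\bigl[F\circ(\ell_k+\psi)\bigr].$$
By the RNP and dominated convergence, $\Theta_k$ is a pointwise limit of continuous maps, given by difference quotients. By Baire's theorem, its points of continuity are dense.

Inductively, $\psi^{k-1}\in\mathcal K_k$. Make the following choices in order.

1. Choose a continuity point $\xi_k\in\mathcal K_k$ with $\|\xi_k-\psi^{k-1}\|_\infty<\rho_{k-1}/2$. Choose $s_k\in(0,\rho_{k-1})$ such that
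$$\|\Theta_k\psi-\Theta_k\tilde\psi\|_1\le2^{-k-1}\beta_k\quad\text{for all }\psi,\tilde\psi\in\mathcal K_k\text{ within }s_k\text{ of }\xi_k.\tag{5.2}$$
2. Choose integers $N_k>N_{k-1}$ and $q_k$ so large that
$$\psi^k(t)=P_{N_k}\xi_k(t)-\operatorname{dist}(t_0,q_k^{-1}\mathbb Z)\,e_{N_k+1}$$
is within $s_k/4$ of $\xi_k$. This is possible because $\xi_k$ has compact range.
3. Choose $0<\rho_k\le\min(\rho_{k-1}/2,\ s_k/16)$ so that $U_{N_k+1}$ contains the closed $4\rho_k$-neighbourhood of $q_k^{-1}\mathbb Z\cap[0,1]$.

Since $a_n^{k+1}=a_n^k$ for $n\le N_k$, we have $\psi^k\in\mathcal K_{k+1}$, and the induction continues.

Put $\gamma^k=\ell_k+\psi^k$. Then $\|\gamma^{k+1}-\gamma^k\|_\infty\le2\rho_k$. So $\gamma^k$ converges uniformly to a continuous map
$$\gamma(t)=\sum_{i\ge0}\delta_it_ie_i+\psi(t),\qquad\text{with }\ \|\gamma-\gamma^k\|_\infty\le4\rho_k.$$
The map $\psi:Q\to X_0$ satisfies (5.1) for all $i$, with $a_n^k$ replaced by $a_n$, where $a_n=2^{-j}$ for $N_{j-1}<n\le N_j$.

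**Claim 1.** *$\lambda(\gamma^{-1}(E))\ge1/2$.*

Let $n=N_k+1$, so that $n>k$. If $t_0\in[j/q_k,(j+\frac12)/q_k]$ with $0\le j<q_k$, then $\gamma^k_0(t)+\gamma^k_n(t)=j/q_k$. Since $\gamma_0=\gamma_0^k$, it follows that $\gamma_0(t)+\gamma_n(t)\in U_n$. For each $k$ these parameters form a set of measure $1/2$. The upper limit of these sets has measure at least $1/2$.

**Claim 2.** *For almost every $t$, the derivatives $\partial_i\gamma(t)$, $i\ge1$, exist and span a dense subspace of $X_0$.*

Almost everywhere, all coordinates of $\psi$ have all partial derivatives. Since $a_n\to0$, for $i\ge1$ the derivative $\partial_i\psi$ then exists in norm, and $\|\partial_i\psi\|\le2^{-i-1}\delta_i$. So the operator on $X_0$ sending $e_i$ to $\delta_i^{-1}\partial_i\gamma(t)$ is within $1/2$ of the identity. It is therefore onto.

**Claim 3.** *Let $B_k$ be the Borel set of $t\in Q$ such that $0<t_0<1$ and*
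$$\limsup_{r\to0}\frac{\bigl\|F\bigl(\gamma(t)+P_{N_k}[\gamma(t+r\mathbf e)-\gamma(t)]\bigr)-F(\gamma(t+r\mathbf e))\bigr\|}{|r|}>2^{-k}.$$
*Then $\lambda(B_k)\le2^{-k}$.*

Fix the variables $t_i$, $i>k$, and let $B\subset Q_k$ be the corresponding section of $B_k$. By Fubini's theorem it suffices to show $|B|\le2^{-k}$.

On $Q_k$ write $\gamma=\ell_k+\zeta$. Then $\zeta\in\mathcal K_k$ and $\|\zeta-\xi_k\|_\infty\le4\rho_k+s_k/4\le s_k/2$. For $n>N_k$ we have $a_n^k-a_n\ge2^{-k-1}$. Since $(\delta_i)$ is nonincreasing, it follows that
$$\zeta+\omega\in\mathcal K_k\quad\text{for every }\kappa_k\text{-Lipschitz map }\omega:Q_k\to\ker P_{N_k}.\tag{5.3}$$

Let $t\in B$ be an interior point of $Q_k$. For $r\ne0$ put $t'=t+r\mathbf e$ and $y=(\mathrm{id}-P_{N_k})(\gamma(t)-\gamma(t'))$. Then $\|y\|\le2|r|$, and there are arbitrarily small $r$ with
$$\|F(\gamma(t')+y)-F(\gamma(t'))\|>2^{-k}|r|.$$
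For such $r$, let $J$ be the closed cube with centre $t'$ and radius $R=2|r|/\kappa_k$. It contains $t$. We keep only those $r$ for which $J\subset Q_k$ and $\|y\|<s_k/2$. Define
$$\omega_J(\tau)=\bigl(1-\|\tau-t'\|_\infty/R\bigr)_+\,y,\qquad u_J=F\circ(\gamma+\omega_J)-F\circ\gamma.$$
The map $\omega_J$ is $\kappa_k$-Lipschitz. The map $u_J$ is 6-Lipschitz, vanishes on $\partial J$, and satisfies $\|u_J(t')\|>2\theta_kR$. So $\|u_J\|\ge\theta_kR$ within distance $\theta_kR/6$ of $t'$. Integrating along the segments of $J$ parallel to $\mathbf e$ gives
$$\int_J\|\partial_0u_J\|\ge2\theta_kR\,(\theta_kR/3)^k=\beta_k|J|.$$

By Vitali's covering theorem, there are finitely many disjoint cubes of this kind with total measure at least $|B|/2$. The sum $\omega$ of the corresponding maps $\omega_J$ is $\kappa_k$-Lipschitz, and $\|\omega\|_\infty<s_k/2$. By (5.3) and (5.2),
$$\tfrac12\beta_k|B|\le\|\Theta_k(\zeta+\omega)-\Theta_k\zeta\|_1\le2^{-k-1}\beta_k.$$
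This proves Claim 3.

### Differentiability along the surface

Let $\Gamma\subset c_0\oplus_1Z$ be the graph of $F$. Apply Lemma 4.2 with the test maps $t_i\mapsto\gamma(t)$, $i\ge1$, noting that sets in $\mathcal L(\mathbb R)$ are Lebesgue null. By Fubini's theorem and Claim 2, $X_0\subset(D_F)_{\gamma(t)}$ for almost every $t$.

By Claims 1 and 3 and the Borel–Cantelli lemma, we can therefore choose $t$ with $0<t_0<1$ such that:

- $x=\gamma(t)$ lies in $E$, and $X_0\subset(D_F)_x$;
- $t\notin B_k$ for all large $k$;
- $z=\partial_0(F\circ\gamma)(t)$ and all the derivatives $\partial_0\gamma_n(t)$ exist.

By Lemma 4.2 there is a bounded operator $A:X_0\to Z$ whose graph lies in $T_\Gamma(x,F(x))$. Since $F$ is 1-Lipschitz, $\operatorname{dist}((a,b),\Gamma)=\|F(a)-b\|$. Hence
$$\sigma(v,b):=\sigma_\Gamma\bigl((x,F(x));(v,b)\bigr)=\limsup_{r\downarrow0}\Bigl\|\frac{F(x+rv)-F(x)}r-b\Bigr\|.$$
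This function is invariant under translation by $(w,Aw)$ for every $w\in X_0$.

Write $\partial_0(P_{N_k}\gamma)(t)=e_0+w_k$ with $w_k\in X_0$. For large $k$, the condition $t\notin B_k$ gives $\sigma(\pm(e_0+w_k,z))\le2^{-k}$. With $z_k=z-Aw_k$, invariance gives
$$\sigma(\pm(e_0,z_k))\le2^{-k}.$$
Thus $\|z_k-z_l\|\le2^{-k}+2^{-l}$ for large $k,l$, and the limit $z_\infty$ satisfies $\sigma(\pm(e_0,z_\infty))=0$. By homogeneity and invariance,
$$\sigma(se_0+w,\ sz_\infty+Aw)=0\qquad(s\in\mathbb R,\ w\in X_0).$$
So $F$ is Gâteaux differentiable at $x\in E$.

Finally, countably many Lipschitz maps into spaces with the RNP can be translated, rescaled and combined into one Lipschitz map into their $\ell_1$-sum. They therefore have a common point of differentiability in $E$. Hence $E\notin\mathcal L(c_0)$. ∎
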